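\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title[The Square Root of the Ap\'ery Series]{A Hecke Operator Proof of Au's Divisibility Conjecture for the Square Root of the Ap\'ery Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

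\begin{abstract}
In 1987 Beukers gave an irrationality proof which involves the square root of the generating function of the Ap\'ery numbers. Au recently found experimentally that the coefficients $A_n$ of this square root satisfy $v_p(A_n)\ge 2v_p\binom{2n}{n}$ for every prime $p$ which splits in $\Q(\sqrt{-6})$. We prove this inequality. We also show that it fails at every inert prime, and we prove a bound which takes its place there. The same results hold for all six sporadic Ap\'ery-like sequences of third order. The square root is not a congruence modular form, but we approximate it $p$-adically by congruence forms. Each carry in the base $p$ addition $n+n$ then forces one Hecke iterate to gain a factor $p^2$.
\end{abstract}

\maketitle

\section{Introduction}

In 1987 Frits Beukers explained \cite{Beukers} Ap\'ery's proof of the irrationality of $\zeta(3)$ by means of modular forms. The generating function of the Ap\'ery numbers
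\[
u_n=\sum_{k=0}^n\binom nk^2\binom{n+k}{k}^2
\]
becomes, after a change of variable, a modular form of weight 2 and level 6. Beukers also considered its square root, which is a form of weight 1 for a noncongruence subgroup, and obtained from it a further irrationality theorem. Write
\[
\sum_{n\ge0}A_nt^n:=\Big(\sum_{n\ge0}u_nt^n\Big)^{1/2}=1+\frac52t+\frac{267}{8}t^2+\frac{10225}{16}t^3+\cdots .
\]

In 2026 Kam Cheong Au recorded the following statement as an experimental observation \cite[Observation 1.5]{Au}. Here $v_p$ is the $p$-adic valuation. Our purpose is to prove it.

\begin{theorem}\label{thmAu}
Let $p$ be a prime which splits in $\Q(\sqrt{-6})$, i.e., $p\equiv1,5,7,11\pmod{24}$. Then for all $n\ge0$,
\begin{equation}\label{Auineq}
v_p(A_n)\ge 2v_p\binom{2n}{n}.
\end{equation}
\end{theorem}

For example, $\binom84=2\cdot5\cdot7$ and $\binom{12}{6}=2^2\cdot3\cdot7\cdot11$, while
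\[
4^4A_4=2\cdot 5^2\cdot7^2\cdot1499,\qquad 4^6A_6=7^2\cdot11^2\cdot6332700 .
\]
The first of these shows that the constant 2 in (\ref{Auineq}) cannot be increased.

The closest earlier result known to us is a congruence modulo $p$. Caruso, F\"urnsinn, Vargas-Montoya and Zudilin \cite{CFVZ} proved that $\sum_{n<p}u_nt^n$ is a square modulo $p$ when $p$ splits in $\Q(\sqrt{-6})$, and is $1-34t+t^2$ times a square when $p$ is inert. They found similar factorizations for other Ap\'ery-like series. Together with Gessel's Lucas congruences \cite{Gessel}, their theorem shows that a split prime which divides $\binom{2n}{n}$ also divides $A_n$. This accounts for one factor of $p$ in all. By Kummer's theorem, (\ref{Auineq}) asks for two factors of $p$ for \emph{each} carry in the base $p$ addition $n+n$.

We will prove a statement which also covers the inert primes, and which applies to all six sporadic sequences of Almkvist and Zudilin \cite{AZ}, \cite{AvSZ}. These are defined by $u_{-1}=0$, $u_0=1$, and
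\begin{equation}\label{rec}
(n+1)^3u_{n+1}=(2n+1)(an^2+an+b)\,u_n-(a^2-4c)\,n^3u_{n-1},
\end{equation}
with $(a,b,c)$ as in Table \ref{tab1}. Changing the signs of $a$ and $b$ multiplies $u_n$ by $(-1)^n$, which has no effect on our results.

\begin{table}[hbt!]
\begin{center}
\begin{tabular}{l|r|r|r|r|r}
Sequence & $a$ & $b$ & $c$ & $N$ & $d$\\ \hline
$(\gamma)$, Ap\'ery & $17$ & $5$ & $72$ & $6$ & $-6$\\
$(\alpha)$, Domb & $-10$ & $-4$ & $9$ & $6$ & $-3$\\
$(\delta)$, Almkvist--Zudilin & $-7$ & $-3$ & $-8$ & $6$ & $-2$\\
$(\epsilon)$ & $12$ & $4$ & $32$ & $8$ & $-2$\\
$(\zeta)$ & $9$ & $3$ & $27$ & $9$ & $-1$\\
$(\eta)$ & $-11$ & $-5$ & $-1$ & $5$ & $-1$
\end{tabular}
\caption{The six sequences, with their levels $N$ and quadratic fields $\Q(\sqrt d)$}\label{tab1}
\end{center}
\end{table}

Put $S(t):=\sum_{n\ge0}u_nt^n$ and $Q(t):=(1-at)^2-4ct^2$. For $i=0,1$ define
\[
\sum_{n\ge0}A_n^{(i)}t^n:=\left(\frac{S(t)}{Q(t)^i}\right)^{1/2}\in 1+t\,\Z[\tfrac12][[t]].
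\]
Our principal result is the following.

\begin{theorem}\label{main}
Fix a row of Table \ref{tab1}, let $p\nmid 2N$ be a prime, and let $\chi(p):=\left(\frac dp\right)$. For $i=0,1$ and all $n\ge0$,
\begin{equation}\label{mainineq}
v_p\big(A_n^{(i)}\big)\ \ge\ 2\sum_{\substack{j\ge1\\ \chi(p)^j=(-1)^i}}\left(\left\lfloor\frac{2n+i}{p^j}\right\rfloor-2\left\lfloor\frac{n}{p^j}\right\rfloor\right).
\end{equation}
\end{theorem}

If $i=0$ and $\chi(p)=1$, then the sum is $v_p\binom{2n}{n}$ by Legendre's formula. Thus the first row gives Theorem \ref{thmAu}. At an inert prime the carries are shared between the two series: those with $j$ even contribute to $A_n^{(0)}$, and those with $j$ odd contribute to $A_n^{(1)}$.

The proof writes $A_n^{(i)}$ as the constant term of a $q$-series of weight 3, and applies the operator $U_p$ repeatedly. On congruence forms of weight $k$, this operator agrees modulo $p^{k-1}$ with the Hecke operator $T_p$. We keep track of the resulting error through every iteration. This part of the argument is general, and it gives an analogue of Kummer's theorem in any weight $k\ge2$ (Theorem \ref{kummer}).

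Two difficulties remain. The first is that our $q$-series contains the square root of a modular unit, so that the classical Hecke theory does not apply to it. We therefore replace the exponent $1/2$ by the integer $(p^s+1)/2$, with $s$ large. The second is that a count of zeros falls short by exactly one, and leaves a single undetermined coefficient at each carry. We remove this coefficient with a symmetry which survives the action of $U_p$ up to a sign. That sign is $\chi(p)$.

Several of these ingredients have precedents. The congruence between $U_p$ and $T_p$ has often been applied to weakly holomorphic forms, e.g., by Duke and Jenkins \cite{DJ}. Beukers \cite{Beukers2} has proved many supercongruences for Ap\'ery-like series through their modular parametrizations. The digit-by-digit treatment of a $p$-adic exponent goes back to Dwork \cite{Dwork}. Smoot's work on partition congruences \cite{Smoot} uses both a localized polynomial ring for the iterates of $U_p$, and a stable side condition to control one exceptional coefficient. For the growth of $v_p(U_p^jg)$ with $g$ fixed and $j\to\infty$, see Wang \cite{Wang}. Our concern is instead with the first iterates, in which the poles are still present.

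The paper is organized as follows. In Section 2 we introduce the modular functions and the symmetry. In Section 3 we study the iterates of $U_p$ at all cusps, and prove our Main Lemma. Section 4 contains the proof of Theorem \ref{main}. In Section 5 we verify the modular data for the six cases. In Section 6 we lift the factorizations of \cite{CFVZ} to the modulus $p^2$, and show that the splitting condition in Theorem \ref{thmAu} is necessary.

\section{Key Functions}

Throughout, $q:=e^{2\pi i\tau}$ for $\tau\in\mathbb H$, $D:=q\,\frac{d}{dq}$, and $\CT$ denotes the constant term of a $q$-series. For a prime $p\nmid N$, we let $\OO$ be the localization of $\Z[e^{2\pi i/N}]$ at a prime above $p$. This is a discrete valuation ring with uniformizer $p$. The order of a form at a cusp of width $w$ is measured in $q^{1/w}$. By the \emph{denominator} of a cusp $r/s$, written in lowest terms, we mean $\gcd(s,N)$.

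\subsection{Generating Functions}

The following parametrizations are well known \cite{Beukers}, \cite{Zagier}, \cite{AvSZ}. Since normalizations vary, we give a proof in Section 5.

\begin{proposition}\label{data}
For each row of Table \ref{tab1} there are a group $\Gamma$ with $\Gamma_1(N)\subseteq\Gamma\subseteq\Gamma_0(N)$, and series $y\in q+q^2\Z[[q]]$, $\vartheta\in1+q\Z[[q]]$, with the following properties. Here
\[
P:=1+ay+cy^2,\qquad t:=y/P.
\]
\begin{enumerate}
\item We have $-I\notin\Gamma$ and $[\SL(2,\Z):\pm\Gamma]=12$. The group $\Gamma$ has genus $0$, no elliptic points, and four cusps $\cc_0=\infty,\cc_1,\cc_2,\cc_3$, all regular. The denominator of $\cc_1$ differs from those of $\cc_2$ and $\cc_3$.
\item The function $y$ is a hauptmodul for $\Gamma$. Its pole is at $\cc_1$, and $P$ has simple zeros at $\cc_2$ and $\cc_3$.
\item The function $\vartheta$ is a holomorphic modular form of weight $1$ for $\Gamma$. Its only zero is a simple zero at $\cc_1$.
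\item We have $Dy=\vartheta^2yP$ and $S(t)=\vartheta^2P$.
\end{enumerate}
\end{proposition}

From $t=y/P$ and (4) we obtain
\begin{equation}\label{Qt}
Q(t)^{1/2}=\frac{1-cy^2}{P}=\frac yt\frac{dt}{dy},\qquad \frac{Dt}{t}=\vartheta^2(1-cy^2).
\end{equation}
Residues are invariant under the change of variable $t=q+O(q^2)$. Hence the coefficient of $t^n$ in a power series $R(t)$ is $\CT\big(R(t)\,t^{-n}Dt/t\big)$, and
\begin{equation}\label{ct}
A_n^{(i)}=\CT\Big(\vartheta^3\,(1-cy^2)^{1-i}\,P^{\,i+1/2}\,t^{-n}\Big).
\end{equation}

\subsection{The Symmetry}

Let $p\nmid2N$. Every prime factor of $c$ divides $N$, so $c$ is a unit of $\OO$. Let $\MM_3$ be the module of weakly holomorphic forms of weight 3 for $\Gamma$ whose expansions at $\infty$ have coefficients in $\OO$.

If $f\in\MM_3$, then $f/\vartheta^3$ is a modular function with no poles in $\mathbb H$. It therefore has the form $R(y)/(yP)^m$ for a polynomial $R$. Since $y\in q+q^2\Z[[q]]$, the series $R(y)$ has coefficients in $\OO$ if and only if $R$ does. Thus
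\[
\MM_3=\vartheta^3\cdot\OO\big[y,(yP)^{-1}\big].
\]

\begin{definition}
For $f=\vartheta^3R(y)\in\MM_3$, with $R$ a rational function, define
\[
f^\dagger:=\vartheta^3y^3R\left(\frac1{cy}\right).
\]
\end{definition}

The substitution $y\mapsto1/(cy)$ has the effect
\begin{equation}\label{subst}
t\mapsto t,\qquad P\mapsto\frac{P}{cy^2},\qquad 1-cy^2\mapsto-\frac{1-cy^2}{cy^2}.
\end{equation}
In particular, $f\mapsto f^\dagger$ is an $\OO$-linear map of $\MM_3$ to itself. In Section 5 we will identify it with a multiple of a classical operator, and deduce the following.

\begin{proposition}\label{commute}
Let $\varepsilon:=\chi(p)\left(\frac cp\right)$. The map $f\mapsto f^\dagger$ commutes with the diamond operator $\dia p$, and
\[
T_p(f^\dagger)=\varepsilon\cdot(T_pf)^\dagger\qquad(f\in\MM_3).
\]
\end{proposition}

\section{Algebra Structure}

In this section $N$ is arbitrary, $\Gamma$ is any group with $\Gamma_1(N)\subseteq\Gamma\subseteq\Gamma_0(N)$, $p\nmid N$ is a prime, and $k\ge2$. If $k$ is odd, we assume that $-I\notin\Gamma$ and that every cusp is regular. Let $\mu:=[\SL(2,\Z):\pm\Gamma]$, and let $w_\cc$ be the width of the cusp $\cc$.

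Let $\MM_k$ be the module of weakly holomorphic forms of weight $k$ for $\Gamma$ with coefficients in $\OO$ at $\infty$. For $f\in\MM_k$, let $v(f)$ be the largest $e$ such that $f\in p^e\MM_k$, with $v(0)=\infty$.

\subsection{Expansions at the Cusps}

We use the $q$-expansion principle in the following form \cite[VII, Corollaire 3.12]{DR}, \cite[\S1.6]{Katz}. The weakly holomorphic case follows from the holomorphic case on multiplying by a power of the discriminant $\Delta$.

\begin{theorem}\label{qexp}
Let $f$ be a weakly holomorphic form of integer weight for $\Gamma(N)$, and let $\gamma\in\SL(2,\Z)$. Then $f$ has Fourier coefficients in $\OO$ if and only if $f|\gamma$ does.
\end{theorem}

It follows that $\dia p$, and hence $T_p$, preserves $\MM_k$. Applying the theorem to $f/p$, we also see that if $f\in\MM_k\setminus p\MM_k$, then no $f|\gamma$ vanishes modulo $p$.

Let $\EE$ be the module of all families $(f_\gamma)$ of Laurent series in $\OO((q^{1/N}))$, indexed by $\gamma\in\SL(2,\Z/N\Z)$. We embed $\MM_k$ in $\EE$ by $f_\gamma:=f|\gamma$. The cusps of $\Gamma$ are the double cosets in $\SL(2,\Z/N\Z)$ of $\pm\Gamma$ on the left and the upper unipotent group on the right.

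\begin{definition}
Let $\nu=(\nu_\cc)$ be a family of integers indexed by the cusps. An element $f\in\EE$ \emph{has type} $\nu$ if
\[
f_\gamma\in q^{\nu_\cc/w_\cc}\,\OO[[q^{1/w_\cc}]]\qquad\text{for every cusp $\cc$ and every }\gamma\in\cc .
\]
It \emph{has type $\nu$ modulo $p$} if it is congruent modulo $p\EE$ to an element of type $\nu$.
\end{definition}

A nonzero form in $\MM_k$ has the type given by its orders at the cusps. The next lemma is Sturm's argument \cite{Sturm}, applied at all cusps at once.

\begin{lemma}\label{sturm}
If $f\in\MM_k$ has type $\nu$ modulo $p$, and $\sum_\cc\nu_\cc>k\mu/12$, then $f\in p\MM_k$.
\end{lemma}

\begin{proof}
Suppose not, and consider
\[
\Delta^{-k\mu}\prod_{\gamma\in\pm\Gamma\backslash\SL(2,\Z)}(f|\gamma)^{12}.
\]
This is a weakly holomorphic function of level 1 with coefficients in $\OO$. It is therefore a polynomial over $\OO$ in Klein's invariant. It is nonzero modulo $p$, because each factor is. Each cusp $\cc$ accounts for $w_\cc$ cosets, so the order of its reduction is at least $12\sum_\cc\nu_\cc-k\mu>0$. But a nonzero polynomial in a series $q^{-1}+\cdots$ cannot have positive order.
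\end{proof}

\subsection{Recurrence Relation}

For series with exponents $r\in\frac1N\Z$, put
\[
U\sum_r x_rq^r:=\sum_r x_{pr}q^r,\qquad V\sum_r x_rq^r:=\sum_r x_rq^{pr}.
\]
Let $\delta:=\diag(1,p)$, and let $\sigma$ be the automorphism $\gamma\mapsto\delta\gamma\delta^{-1}$ of $\SL(2,\Z/N\Z)$. It preserves the image of $\pm\Gamma$ and the upper unipotent group, and it multiplies the lower left entry by $p$. Hence it permutes the cusps, fixes $\infty$, and preserves widths and denominators. We let $U$ and $V$ act on $\EE$ by
\[
(Uf)_\gamma:=U(f_{\sigma\gamma}),\qquad (Vf)_\gamma:=V(f_{\sigma^{-1}\gamma}).
\]
Then $UV$ is the identity. On the component $\gamma=I$ these are the usual operators $U_p$ and $V_p$. Since $p\nmid N$, the definitions give
\begin{equation}\label{type}
f\text{ has type }(\nu_\cc)\quad\Longrightarrow\quad U^jf\text{ has type }\big(\lceil\nu_{\sigma^j\cc}/p^j\rceil\big).
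\end{equation}

\begin{lemma}\label{hecke}
For $f\in\MM_k$ we have $T_pf=Uf+p^{k-1}V\dia pf$ in $\EE$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of integer matrices of determinant $p$ which are congruent to $\delta$ modulo $N$. Then $T_pf=p^{k/2-1}\sum_{\alpha\in\Gamma(N)\backslash\mathcal D}f|\alpha$. For $\gamma\in\SL(2,\Z)$, a set of representatives for $\Gamma(N)\backslash\mathcal D\gamma$ is
\[
\gamma'\begin{pmatrix}1&Nr\\0&p\end{pmatrix}\quad(0\le r<p),\qquad \gamma''\begin{pmatrix}p&0\\0&1\end{pmatrix},
\]
where $\gamma',\gamma''\in\SL(2,\Z)$ satisfy
\[
\gamma'\equiv\sigma\gamma,\qquad \gamma''\equiv\delta\gamma\diag(p,1)^{-1}\equiv\diag(p^{-1},p)\cdot\sigma^{-1}\gamma\pmod N .
\]
The first $p$ matrices contribute $U(f|\gamma')$ to $(T_pf)|\gamma$. The last contributes $p^{k-1}V(f|\gamma'')$, and $f|\gamma''=(\dia pf)_{\sigma^{-1}\gamma}$.
\end{proof}

Given $g\in\MM_k$, define $g_j\in\MM_k$ by
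\begin{equation}\label{gj}
g_{-1}:=0,\qquad g_0:=g,\qquad g_{j+1}:=T_pg_j-p^{k-1}\dia pg_{j-1}.
\end{equation}

\begin{lemma}\label{iterate}
For all $j\ge0$ we have $U^jg=g_j-p^{k-1}V\dia pg_{j-1}$ in $\EE$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. If it holds for $j$, then by Lemma \ref{hecke},
\[
U^{j+1}g=Ug_j-p^{k-1}\dia pg_{j-1}=g_{j+1}-p^{k-1}V\dia pg_j .\qedhere
\]
\end{proof}

\subsection{Main Lemma}

We measure the two terms of Lemma \ref{iterate} together, by setting
\begin{equation}\label{ej}
e_j:=\min\big(v(g_j),\ v(g_{j-1})+k-1\big)\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{mainlemma}
Let $g\in\MM_k$ have type $(\nu_\cc)$.
\begin{enumerate}
\item We have $0\le e_0\le e_1\le\cdots$, and $U^jg\equiv0\pmod{p^{e_j}}$.
\item Suppose that $j\ge1$ and $e_j<e_{j-1}+k-1$. Then $v(g_{j-1})+k-1>e_j$. The form $h:=p^{-e_j}g_j$ lies in $\MM_k\setminus p\MM_k$, and
\[
h\equiv p^{-e_j}U^jg\pmod{p\EE}.
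\]
In particular, $h$ has type $\big(\lceil\nu_{\sigma^j\cc}/p^j\rceil\big)$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{gj}) we have $v(g_j)\ge e_{j-1}$. By (\ref{ej}) we have
\begin{equation}\label{second}
v(g_{j-1})+k-1\ge e_{j-1}+k-1 .
\end{equation}
Hence $e_j\ge e_{j-1}$. The congruence in (1) follows from Lemma \ref{iterate}.

Under the hypothesis of (2), inequality (\ref{second}) gives $v(g_{j-1})+k-1>e_j$, so that $e_j=v(g_j)$. Now divide Lemma \ref{iterate} by $p^{e_j}$, and apply (\ref{type}).
\end{proof}

The Main Lemma has the following direct consequence.

\begin{theorem}\label{kummer}
Let $g\in\MM_k$ have type $(\nu_\cc)$. Let $\kappa$ be the number of $j$ with $1\le j\le J$ for which
\[
\sum_\cc\left\lceil\frac{\nu_\cc}{p^j}\right\rceil>\frac{k\mu}{12}.
\]
Then $U^Jg\equiv0\pmod{p^{(k-1)\kappa}}$. In particular, $p^{(k-1)\kappa}$ divides $\CT(g)$.
\end{theorem}

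\begin{proof}
For each such $j$, Lemma \ref{sturm} shows that the form $h$ of Lemma \ref{mainlemma}(2) cannot exist. Hence $e_j\ge e_{j-1}+k-1$, and the result follows from Lemma \ref{mainlemma}(1).
\end{proof}

As an illustration, take $k=2$ and $\Gamma=\Gamma_0(4)$, with hauptmodul $x=\eta(4\tau)^8/\eta(\tau)^8$. The form $x^{-n}(1+16x)^{m+n}Dx/x$ has constant term $16^n\binom{m+n}{n}$, and its orders at the cusps are $-n$, $-m$, $m+n+1$. For large $J$, the integer $\kappa$ is the number of carries in the base $p$ addition $m+n$. By Kummer's theorem, the bound for the constant term is then an equality for every odd $p$.

\section{Main Theorem}

We return to the setting of Section 2, with $k=3$ and $k\mu/12=3$. Types are listed in the order $\cc_0,\cc_1,\cc_2,\cc_3$. By Proposition \ref{data}(1), the permutation $\sigma$ fixes $\cc_0$ and $\cc_1$. It may interchange $\cc_2$ and $\cc_3$, but all of our types will have equal entries at these two cusps. The orders of our basic functions are
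\begin{equation}\label{orders}
\begin{aligned}
\vartheta^3&:\ (0,3,0,0), & t&:\ (1,1,-1,-1),\\
P&:\ (0,-2,1,1),\qquad & 1-cy^2&:\ (0,-2,0,0).
\end{aligned}
\end{equation}

Fix $n\ge0$ and $i\in\{0,1\}$. Choose $J\ge1$ with $p^J>2n+1$, put $s:=3J$, and define
\[
g:=\vartheta^3\,(1-cy^2)^{1-i}\,P^{\,i+(p^s+1)/2}\,t^{-n}\in\MM_3 .
\]
Let $g_j$ and $e_j$ be given by (\ref{gj}) and (\ref{ej}). By (\ref{orders}), the form $g$ has type
\begin{equation}\label{gtype}
\left(-n,\ \ -n-p^s,\ \ n+i+\frac{p^s+1}2,\ \ n+i+\frac{p^s+1}2\right).
\end{equation}
By (\ref{subst}),
\begin{equation}\label{gdagger}
g^\dagger=\rho\,y^{-p^s}g,\qquad\text{with }\rho:=(-1)^{i+1}c^{-(p^s+3)/2}.
\end{equation}

We need one elementary congruence. If $Z\in1+q\Z_{(p)}[[q]]$, then $Z(q)^{p^j}\equiv Z(q^{p^j})\pmod p$. Raising both sides to the power $p^{s-j}$ gives a congruence modulo $p^{s-j+1}$. Therefore
\begin{equation}\label{frob}
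Z(q)^{p^s}\equiv Z(q^{p^j})^{p^{s-j}}\pmod{p^{2J+1}}\qquad(1\le j\le J).
\end{equation}

\begin{lemma}\label{approx}
We have $v_p\big(A_n^{(i)}\big)\ge\min(e_J,2J)$.
\end{lemma}

\begin{proof}
The form $g$ is the series in (\ref{ct}) multiplied by $Z^{p^s}$, where $Z=P^{1/2}$. By (\ref{frob}) with $j=J$, this factor is congruent to $1+O(q^{p^J})$ modulo $p^{2J+1}$. The series in (\ref{ct}) is $p$-integral and has order $-n>-p^J$. Hence
\[
A_n^{(i)}\equiv\CT(g)\pmod{p^{2J+1}}.
\]
Finally, $\CT(g)=\CT(U^Jg)$ is divisible by $p^{e_J}$, by Lemma \ref{mainlemma}(1).
\end{proof}

We now show that each carry in the correct position produces two factors of $p$.

\begin{theorem}\label{gain}
Let $1\le j\le J$, and write $n=\ell p^j+r$ with $0\le r<p^j$. Suppose that
\[
2r+i\ge p^j,\qquad \chi(p)^j=(-1)^i,\qquad e_j\le 2J .
\]
Then $e_j\ge e_{j-1}+2$.
\end{theorem}

\begin{proof}
Suppose that $e_j<e_{j-1}+2$. Let $h=p^{-e_j}g_j\in\MM_3\setminus p\MM_3$ be the form of Lemma \ref{mainlemma}(2), and put $m:=p^{s-j}$. We will determine $h$ modulo $p$, and then compute $h^\dagger$ in two ways.

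We first divide the entries of (\ref{gtype}) by $p^j$ and round up. The first two entries become $-\ell$ and $-\ell-m$. For the last two, note that
\[
n+i+\frac{p^s+1}{2}=\left(\ell+\frac{m-1}2\right)p^j+\left(r+i+\frac{p^j+1}{2}\right).
\]
Since $p^j$ is odd, the hypothesis $2r+i\ge p^j$ gives $r+i\ge(p^j+1)/2$ for either value of $i$. The last parenthesis therefore exceeds $p^j$. It follows that, modulo $p$, the form $h$ has type
\begin{equation}\label{htype}
\left(-\ell,\ \ -\ell-m,\ \ \ell+\frac{m+3}2,\ \ \ell+\frac{m+3}2\right).
\end{equation}
These entries have sum 3, which is one less than Lemma \ref{sturm} requires. By (\ref{orders}), they are exactly the orders of
\[
K:=\vartheta^3P^{(m+3)/2}t^{-\ell}=q^{-\ell}+\cdots\in\MM_3 .
\]
Let $\lambda\in\OO$ be the coefficient of $q^{-\ell}$ in $h$. Modulo $p$, the form $h-\lambda K$ has the type (\ref{htype}) with its first entry increased by 1. By Lemma \ref{sturm},
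\begin{equation}\label{hK}
h-\lambda K\in p\MM_3 .
\end{equation}
By (\ref{subst}) we have $K^\dagger=c^{-(m+3)/2}y^{-m}K$. Since $\dagger$ preserves $p\MM_3$, we obtain from (\ref{hK}) our first congruence,
\begin{equation}\label{way1}
h^\dagger\equiv c^{-(m+3)/2}\,y^{-m}h\pmod p .
\end{equation}

For the second congruence we work with expansions at $\infty$. Apply (\ref{frob}) with $Z=q/y$ to get $y^{-p^s}\equiv V^j(y^{-m})\pmod{p^{2J+1}}$. Together with (\ref{gdagger}), this gives
\begin{equation}\label{Udagger}
U^j(g^\dagger)\equiv\rho\,y^{-m}\,U^jg\pmod{p^{2J+1}}.
\end{equation}
On the other hand, Proposition \ref{commute} and induction show that the recurrence (\ref{gj}), started from $g^\dagger$, produces the forms $\varepsilon^jg_j^\dagger$. By Lemma \ref{iterate},
\[
U^j(g^\dagger)=\varepsilon^jg_j^\dagger-\varepsilon^{j-1}p^2V\dia pg_{j-1}^\dagger\equiv\varepsilon^jp^{e_j}h^\dagger\pmod{p^{e_j+1}},
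\]
because $v(g_{j-1})+2>e_j$. We also have $U^jg\equiv p^{e_j}h\pmod{p^{e_j+1}}$. Since $e_j\le2J$, we may substitute both of these into (\ref{Udagger}) and divide by $p^{e_j}$:
\begin{equation}\label{way2}
\varepsilon^jh^\dagger\equiv\rho\,y^{-m}h\pmod p .
\end{equation}

As $h\not\equiv0\pmod p$, a comparison of (\ref{way1}) and (\ref{way2}) yields
\[
\varepsilon^j\,c^{(p^s-m)/2}\equiv(-1)^{i+1}\pmod p .
\]
Now
\[
\frac{p^s-m}{2}=\frac{p-1}{2}\cdot m\,(1+p+\cdots+p^{j-1}),
\]
and $m(1+p+\cdots+p^{j-1})\equiv j\pmod2$. By Euler's criterion, $c^{(p^s-m)/2}\equiv\left(\frac cp\right)^j\pmod p$. Since $\varepsilon\left(\frac cp\right)=\chi(p)$ and $p$ is odd, we conclude that $\chi(p)^j=(-1)^{i+1}$. This contradicts our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $n=\ell p^j+r$ as above, we have
\[
\left\lfloor\frac{2n+i}{p^j}\right\rfloor-2\left\lfloor\frac n{p^j}\right\rfloor=\left\lfloor\frac{2r+i}{p^j}\right\rfloor .
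\]
This equals 1 if $2r+i\ge p^j$, and 0 otherwise. It vanishes for $j>J$. The right-hand side of (\ref{mainineq}) is therefore $2\kappa$, where $\kappa\le J$ counts those $j\le J$ which satisfy the first two hypotheses of Theorem \ref{gain}.

If $e_J>2J$, then certainly $e_J\ge2\kappa$. Otherwise $e_j\le2J$ for all $j\le J$, since the $e_j$ are nondecreasing. Theorem \ref{gain} then applies to each of these $\kappa$ values of $j$, and again $e_J\ge2\kappa$. Lemma \ref{approx} now gives $v_p\big(A_n^{(i)}\big)\ge2\kappa$.
\end{proof}

\section{Initial Data}

It remains to prove Propositions \ref{data} and \ref{commute}.

\subsection{Preliminaries}

For $N=5,6,8,9$ we take, respectively,
\[
\Gamma=\Gamma_1(5),\qquad\Gamma_1(6),\qquad\Gamma_0(8)\cap\Gamma_1(4),\qquad\Gamma_0(9)\cap\Gamma_1(3).
\]
In the last three cases $\pm\Gamma=\Gamma_0(N)$. It is classical that each $\pm\Gamma$ has index 12, genus 0, four cusps, and no elliptic points. The trace of an element of $\Gamma$ is congruent to 2 modulo $5,6,8,3$, respectively. No element has trace $-2$, so $-I\notin\Gamma$ and all cusps are regular.

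For $N=6,8,9$, the forms of odd weight for $\Gamma$ are the forms for $\Gamma_0(N)$ with character $\psi$. Here $\psi=\left(\frac{-3}{\cdot}\right)$ for $N=6,9$, and $\psi=\left(\frac{-4}{\cdot}\right)$ for $N=8$.

Write $\eta_m:=\eta(m\tau)$. We recall the theorems of Newman and Ligozat \cite[Theorems 1.64, 1.65]{Ono}.

\begin{theorem}\label{eta}
Suppose that $k=\frac12\sum_{m|N}r_m$ is an integer, and that $\sum_{m|N}mr_m$ and $\sum_{m|N}\frac Nmr_m$ are divisible by $24$. Then $\prod_{m|N}\eta_m^{r_m}$ is a weakly holomorphic form of weight $k$ for $\Gamma_0(N)$, with character $\left(\frac{(-1)^k\prod m^{r_m}}{\cdot}\right)$. Its order at a cusp of denominator $e$ is
\[
\frac{N}{24\gcd(e^2,N)}\sum_{m|N}r_m\frac{\gcd(e,m)^2}{m}.
\]
\end{theorem}

We also need the commutation rule for the Atkin--Lehner operators $W_e$, where $e\mid N$ and $\gcd(e,N/e)=1$ \cite[\S1]{AL}. Suppose that $f$ has character $\psi=\psi_e\psi_{N/e}$, with factors of moduli $e$ and $N/e$. Then for $p\nmid N$,
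\begin{equation}\label{ALrule}
T_p(f|W_e)=\overline{\psi_e(p)}\cdot(T_pf)|W_e .
\end{equation}
This comes from an identity of cosets, so it holds equally for weakly holomorphic forms.

\subsection{Computing the Six Cases}

Our functions are listed in Table \ref{tab2}, in which
\[
y_5:=q\prod_{m\ge1}(1-q^m)^{5\left(\frac m5\right)},\qquad
\vartheta_5:=\prod_{m\ge1}\frac{(1-q^m)^2}{(1-q^{5m-4})^5(1-q^{5m-1})^5}.
\]

\begin{table}[hbt!]
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|l|l|c|c}
 & $y$ & $\vartheta$ & $\cc_1$ & $W$\\ \hline
$(\gamma)$ & $\dfrac{\eta_2\eta_6^5}{\eta_1^5\eta_3}=q+5q^2+19q^3+\cdots$ & $\dfrac{\eta_1^6\eta_6}{\eta_2^3\eta_3^2}=1-6q+12q^2+\cdots$ & $0$ & $W_6$\\
$(\alpha)$ & $\dfrac{\eta_1^4\eta_6^8}{\eta_2^8\eta_3^4}=q-4q^2+10q^3+\cdots$ & $\dfrac{\eta_2^6\eta_3}{\eta_1^3\eta_6^2}=1+3q+3q^2+\cdots$ & $1/2$ & $W_3$\\
$(\delta)$ & $\dfrac{\eta_1^3\eta_6^9}{\eta_2^3\eta_3^9}=q-3q^2+3q^3+\cdots$ & $\dfrac{\eta_2\eta_3^6}{\eta_1^2\eta_6^3}=1+2q+4q^2+\cdots$ & $1/3$ & $W_2$\\
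$(\epsilon)$ & $\dfrac{\eta_2^2\eta_8^4}{\eta_1^4\eta_4^2}=q+4q^2+12q^3+\cdots$ & $\dfrac{\eta_1^4}{\eta_2^2}=1-4q+4q^2+\cdots$ & $0$ & $W_8$\\
$(\zeta)$ & $\dfrac{\eta_9^3}{\eta_1^3}=q+3q^2+9q^3+\cdots$ & $\dfrac{\eta_1^3}{\eta_3}=1-3q+0q^2+\cdots$ & $0$ & $W_9$\\
$(\eta)$ & $y_5=q-5q^2+15q^3+\cdots$ & $\vartheta_5=1+3q+4q^2+\cdots$ & $2/5$ & $\dia2$
\end{tabular}
\caption{Modular data for the six sequences}\label{tab2}
\end{center}
\end{table}

\begin{proof}[Proof of Proposition \ref{data}]
In the first five rows, Theorem \ref{eta} shows that $y$ is a modular function with divisor $\cc_0-\cc_1$, and that $\vartheta$ is a form of weight 1 and character $\psi$ with divisor $\cc_1$. In the last row, $y_5$ and $\vartheta_5$ are the classical hauptmodul and weight 1 form for $\Gamma_1(5)$, which have the same divisors (see \cite{Beukers}, \cite{Zagier}). In the first five rows $\cc_1$ is the only cusp with its denominator. In the last row $\cc_1$ has denominator 5, while $\cc_2$ and $\cc_3$ have denominator 1. This proves (1) and (3).

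Let $P$ denote, for the moment, the quadratic polynomial in $y$ with constant term 1 which vanishes at $\cc_2$ and $\cc_3$. The weight 2 forms $Dy$ and $\vartheta^2yP$ have no zeros or poles in $\mathbb H$, and both have orders $(1,-1,1,1)$ at the cusps. Both begin with $q$, so they are equal. Comparing the next two coefficients by means of Table \ref{tab2}, we find that $P=1+ay+cy^2$ with $a,c$ as in Table \ref{tab1}. This proves (2) and the first identity of (4).

For the second identity, let a prime denote $d/dy$. Then $D^2(1/\vartheta)=-\vartheta^2yP\,(yP\vartheta')'$. By Bol's identity, $D^2$ carries the slash action of weight $-1$ to that of weight 3. Thus $D^2(1/\vartheta)$ is a form of weight 3 which vanishes at $\cc_0,\cc_2,\cc_3$ and has a simple pole at $\cc_1$. Its quotient by $\vartheta^3yP$ is a linear polynomial $\beta_1y+\beta_0$, so that
\[
(yP\vartheta')'+(\beta_1y+\beta_0)\vartheta=0 .
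\]
The same equation holds for the expansion of $\vartheta$ at $\cc_1$, which begins with a nonzero multiple of $1/y$. This forces $\beta_1=c$. At $y=0$ we see that $-\beta_0$ is the coefficient of $q$ in $\vartheta$. The two tables then give $a-2\beta_0=b$.

Put $F:=\vartheta P^{1/2}$ and $\partial:=y\,d/dy$. Using $(a+2cy)^2=a^2-4c+4cP$, we can rewrite the equation as
\[
\partial^2F=RF,\qquad R:=\frac b2\,t-\frac{a^2-4c}{4}\,t^2 .
\]
Consequently $G:=F^2$ satisfies $\partial^3G=4R\,\partial G+2(\partial R)G$. By the first identity of (\ref{Qt}), we have $\partial=Q^{1/2}\theta$ with $\theta:=t\,d/dt$. Hence
\[
\theta\Big(Q\,\theta^2G+\tfrac12(\theta Q)\,\theta G\Big)=4R\,\theta G+2(\theta R)\,G .
\]
The coefficient of $t^{n+1}$ in this equation is the recurrence (\ref{rec}). Since $G$ has constant term 1, we have $G=S(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{commute}]
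In each row of Table \ref{tab2}, the matrix of $W$ normalizes $\Gamma$. It interchanges $\cc_0$ with $\cc_1$, and $\cc_2$ with $\cc_3$. Hence $y|W$ is a constant multiple of $1/y$. Because the two roots of $P$ are interchanged, the constant is their product, which is $1/c$.

Next, $\vartheta|W$ is a form of weight 1 whose only zero is a simple zero at $\cc_0$. It is therefore a constant multiple of $y\vartheta$. It follows that $f^\dagger=C\cdot f|W$ for all $f\in\MM_3$, with a constant $C\ne0$ independent of $f$.

For $N=5$, the operator $\dia2$ commutes with $\dia p$ and $T_p$. For the other levels, $\dia p$ is the scalar $\psi(p)$, and we apply (\ref{ALrule}). Reading down the table, the commutation signs are
\[
\left(\frac{-3}{p}\right),\quad\left(\frac{-3}{p}\right),\quad1,\quad\left(\frac{-4}{p}\right),\quad\left(\frac{-3}{p}\right),\quad1 .
\]
Multiplying these by $\left(\frac cp\right)$ for $c=72,\ 9,\ -8,\ 32,\ 27,\ -1$ gives $\left(\frac dp\right)$ for $d=-6,\ -3,\ -2,\ -2,\ -1,\ -1$. Thus the sign is $\varepsilon$ in every case.
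\end{proof}

\section{Necessity of the Splitting Condition}

We now explain why (\ref{Auineq}) cannot hold at any inert prime. The reason is that the two series $A^{(0)}$ and $A^{(1)}$ cannot both receive the first carry. Define
\[
H_0(t):=\sum_{n=0}^{(p-1)/2}A_n^{(0)}t^n,\qquad H_1(t):=\sum_{n=0}^{(p-3)/2}A_n^{(1)}t^n .
\]
The following lifts the factorizations of \cite{CFVZ} from the modulus $p$ to the modulus $p^2$.

\begin{corollary}\label{square}
For each row of Table \ref{tab1} and each prime $p\nmid2N$,
\[
\sum_{n=0}^{p-1}u_nt^n\equiv
\begin{cases}
H_0(t)^2,&\chi(p)=1,\\
Q(t)H_1(t)^2,&\chi(p)=-1,
\end{cases}
\pmod{p^2}.
\]
\end{corollary}

\begin{proof}
Choose $i$ with $\chi(p)=(-1)^i$. By the term $j=1$ of (\ref{mainineq}), we have $p^2\mid A_n^{(i)}$ whenever $n<p\le2n+i$. Hence $S\equiv Q^iH_i^2\pmod{(p^2,t^p)}$. The polynomial $Q^iH_i^2$ has degree at most $p-1$, and the result follows.
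\end{proof}

\begin{theorem}
For each row of Table \ref{tab1} and each prime $p\nmid2N$, the following are equivalent:
\begin{enumerate}
\item $p$ splits in $\Q(\sqrt d)$;
\item $v_p\big(A_n^{(0)}\big)\ge2v_p\binom{2n}{n}$ for all $n\ge0$;
\item $p$ divides $A_n^{(0)}$ for all $n$ with $p/2<n<p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2), and (2) clearly implies (3).

Suppose that (3) holds and that $\chi(p)=-1$. From (3) we get $\sum_{n<p}u_nt^n\equiv H_0^2\pmod p$, as in the last proof. By Corollary \ref{square}, we then have $H_0^2=QH_1^2$ in $\mathbb F_p[t]$, with $H_1(0)=1$. Thus $Q=(1-at)^2-4ct^2$ is a square in $\mathbb F_p[t]$. Its first two coefficients force it to equal $(1-at)^2$. This gives $p\mid4c$, which is false.
\end{proof}

\end{document}
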